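# Deciding Petri Games with Bad Markings via Safety Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petri games model the synthesis of asynchronous distributed systems whose components learn each other's causal past whenever they synchronize. Global safety requirements, such as mutual exclusion, are expressed by bad markings. Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog proved that Petri games with a bounded number of system players, one environment player, and bad markings can be solved in double exponential time.

In this paper, we give a short proof of their theorem, including the construction of a finite winning strategy. A subset construction turns the Petri game into a finite safety game. A memoryless strategy for this game is then distributed by letting each token store one state of the game. Correctness follows by one induction, which needs no normal form for strategies and no separate case for system players that run forever without the environment.

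## 1 Introduction

*Synthesis* asks for an implementation that meets a specification against every behavior of the environment. In a distributed system, each component has to make its decisions from the information that has reached it. *Petri games* [7] formalize this problem for asynchronous components with *causal memory*. The players are the tokens of a Petri net, and the participants of a transition learn everything that any of them knows.

The main theorem of Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog [5] concerns Petri games with a bounded number of system players, one environment player, and *bad markings*. It states that the existence of a winning strategy is decidable in 2-EXPTIME and that such a strategy can be constructed. Their proof serializes the Petri game into a Büchi game and has to overcome two obstacles.

First, one serialization does not visit all markings of a concurrent run. The states in [5] therefore store sequences of backward moves. These are kept finite by ranking the players by their knowledge and by removing useless repetitions from strategies. Second, the environment is meant to wait until the system players cannot move, which may never happen. This is handled by a separate phase of the game, the NES-case, and by a second transformation of strategies.

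We prove the theorem without these devices. For the first obstacle, a state records the *set* of all markings of the run, each with those of its tokens that are still present. This information is finite by definition and has a one-line update. For the second obstacle, the opponent may move the environment at any time, so the game has a plain safety condition. Under a memoryless strategy, one round of system moves is a function $R$ on a finite set of states. All powers $R^h$ with sufficiently divisible $h$ coincide. The environment token can therefore be treated as if it had waited for $h$ rounds, for all these $h$ at once. To verify a finite firing sequence, we choose $h$ at least as large as its length.

**Related Work.** Letting each token commit to a set of transitions, and scheduling the environment late, are ideas of Finkbeiner and Olderog [7], who solved the case of bad places. From [5], we take decision tuples with identifiers and the observation that both bad markings and nondeterminism must be checked on all reorderings of a run. Our subset construction is of a kind familiar from trace theory [3] and predictive monitoring [2]. Adsul and Jain [1] extract finite-state distributed strategies along special linearizations, in a different model where one process takes part in all decisions. Idempotent powers are a standard tool for finite semigroups. Our contribution is to use such a power in place of waiting for the system players to stop, together with the resulting strategy construction and its proof.

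Bad markings are also decidable for one system player [6] and for safe nets with at most four players [10]. Synthesis with causal memory is undecidable in general [8, 10]. We do not revisit the undecidability results for good markings in [5].

## 2 Motivating Example

A system player controls a lamp. From place $\mathit{off}$, it moves to $\mathit{red}$ or $\mathit{green}$, returns to $\mathit{off}$, and repeats this forever. Independently, the environment player can move from $\mathit{out}$ to $\mathit{in}$. This move creates a second system player, a robot, which goes from $\mathit{wait}$ to $\mathit{left}$ or $\mathit{right}$. The bad markings are $\{\mathit{red},\mathit{in},\mathit{left}\}$ and $\{\mathit{green},\mathit{in},\mathit{right}\}$. The system players win, for instance, by always choosing $\mathit{red}$ and sending the robot to the right.

Both obstacles occur here. Suppose that the lamp turns red and off again, the environment enters, and the robot goes left. This sequence visits no bad marking, but delaying the second move of the lamp reveals one. Moreover, the environment cannot be postponed until the lamp has stopped.

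## 3 Petri Nets

A *Petri net* $\mathcal N=(\mathcal P,\mathcal T,\mathcal F,\mathit{In})$ has finite sets of places $\mathcal P$ and transitions $\mathcal T$. *Markings* are multisets over $\mathcal P$, and $\mathit{In}$ is the initial marking. The flow $\mathcal F$ assigns multisets $\mathit{pre}(t)$ and $\mathit{post}(t)$ of places to each transition $t$. A marking $M$ *enables* $t$ if $\mathit{pre}(t)\subseteq M$, and firing $t$ then leads to $M-\mathit{pre}(t)+\mathit{post}(t)$. We write $g[X]$ for the image of $X$ under a map $g$, counted with multiplicities.

We use the *unfolding* of $\mathcal N$ with individual tokens [4, 11]. We call its places *tokens* and its transitions *events*. A map $\lambda$ sends each token to a place of $\mathcal N$, and the initial tokens have image $\mathit{In}$. For each transition $t$ and each set $X$ of pairwise concurrent tokens with $\lambda[X]=\mathit{pre}(t)$, there is exactly one event $(t,X)$. It consumes its *inputs* $X$ and produces fresh tokens, its *outputs*, with image $\mathit{post}(t)$. We fix an order on each $\mathit{post}(t)$, so that the outputs form a list.

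A *branching process* consists of the initial tokens, a set of events closed under causal predecessors, and their outputs. Its reachable markings are called its *cuts*. We need two standard facts.

- **(U1)** A finite set of tokens of a branching process is pairwise concurrent iff it is contained in one of its cuts.
- **(U2)** No firing sequence of the unfolding produces or consumes a token twice. Its events can be fired in every order that puts each event after the producers of its inputs.

## 4 Petri Games and Safety Games

A *Petri game* $\mathcal G=(\mathcal P_S,\mathcal P_E,\mathcal T,\mathcal F,\mathit{In},\mathcal M_B)$ is a Petri net whose places are divided into *system places* $\mathcal P_S$ and *environment places* $\mathcal P_E$, together with a set $\mathcal M_B$ of *bad markings*. Tokens inherit the type of their place. Following [5], a *winning strategy* is a branching process $\sigma$ with four properties.

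- *Justified refusal:* If $X$ is a set of pairwise concurrent tokens of $\sigma$ with $\lambda[X]=\mathit{pre}(t)$ and $(t,X)$ is not in $\sigma$, then some system token in $X$ is consumed by no event of $\sigma$ with transition $t$.
- *Safety:* No cut $C$ of $\sigma$ satisfies $\lambda[C]\in\mathcal M_B$.
- *Determinism:* No cut of $\sigma$ enables two different events of $\sigma$ that consume a common system token.
- *Deadlock avoidance:* If $C$ is a cut of $\sigma$ and $\lambda[C]$ enables a transition, then $C$ enables an event of $\sigma$.

To *construct* $\sigma$ means to give a *finite representation*: a finite net, labeled with places and transitions of $\mathcal G$, whose unfolding is $\sigma$.

Throughout, every reachable marking has exactly one token on the environment places and at most $k$ tokens on each system place. Cuts thus have at most $n=k|\mathcal P_S|+1$ tokens. As in the complexity analysis of [5], the number of players is polynomial in the size of the game, that is, $k$ is fixed or given in unary. An *environment event* consumes one environment token and hence produces one. All other events are *system events*, and they produce no environment token.

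We assume $\mathit{pre}(t)\neq\emptyset$ for all $t$. This is no restriction. In a bounded net, a transition without inputs has no outputs, and its only effect is to make deadlock avoidance vacuous. If there are such transitions, we delete them and omit condition (c) below.

A *safety game* is a turn-based game of complete information in which Player 0 has to avoid a set of losing positions against Player 1. On a finite graph, the winner can be determined in polynomial time. If Player 0 wins, a memoryless winning strategy exists and can be computed in polynomial time [9].

## 5 Decidability in Petri Games with Bad Markings

We first describe strategies by decisions attached to tokens. We then define a safety game in which Player 0 makes these decisions and show that finitely many states suffice to play it. Finally, we distribute a memoryless strategy of Player 0 over the tokens.

### 5.1 Commitments

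A *commitment function* $\gamma$ assigns a set $\gamma(x)\subseteq\mathcal T$ to every token $x$, with $\gamma(x)=\mathcal T$ for environment tokens. An event $(t,X)$ is *allowed* if $t\in\gamma(x)$ for all $x\in X$. It is *ready* in a cut $C$ if it is allowed and $X\subseteq C$. The cut $C$ is *admissible* if

- **(a)** $\lambda[C]\notin\mathcal M_B$,
- **(b)** no two different events ready in $C$ consume a common system token, and
- **(c)** some event is ready in $C$ if $\lambda[C]$ enables a transition.

Admissibility depends only on the multiset of pairs $(\lambda(x),\gamma(x))$ for $x\in C$. Let $\sigma_\gamma$ be the branching process of all events that occur in firing sequences of allowed events.

**Lemma 1 (Commitments).** *The winning strategies are exactly those $\sigma_\gamma$ whose cuts are all admissible.*

*Proof.* In a cut of $\sigma_\gamma$, the enabled events of $\sigma_\gamma$ are the ready ones. Hence (a), (b), and (c) express safety, determinism, and deadlock avoidance.

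Every $\sigma_\gamma$ satisfies justified refusal. Indeed, if $X$ is pairwise concurrent in $\sigma_\gamma$ and $(t,X)$ is missing, then $(t,X)$ is not allowed, by (U1). So $t\notin\gamma(x)$ for some system token $x\in X$, and no allowed event with transition $t$ consumes $x$.

Conversely, let $\sigma$ satisfy justified refusal. For a system token $x$, let $\gamma(x)$ contain the transitions of the events of $\sigma$ that consume $x$. All events of $\sigma$ are allowed. By justified refusal, every event that is ready in a cut of $\sigma$ belongs to $\sigma$. Thus $\sigma=\sigma_\gamma$. ∎

### 5.2 Plays in the Safety Game

A *decision tuple* $(i,p,A)$ consists of an identifier $i\in\{1,\dots,n\}$, a place $p$, and a commitment $A\subseteq\mathcal T$, where $A=\mathcal T$ if $p\in\mathcal P_E$. Let $\mathcal D$ be the set of decision tuples.

The game $\mathbb G$ is played on the unfolding. In the *opening* move, Player 0 labels each initial token with a decision tuple. In every further move, Player 1 chooses a *step*, which is either

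- the *round*, that is, the possibly empty set of all system events ready in the current cut, or
- a single environment event ready in the current cut.

The events of the step fire, and Player 0 *answers* by labeling their outputs. The label $\ell(x)$ of a token $x$ never changes. It must have place $\lambda(x)$, and the tokens of the current cut must have distinct identifiers. Readiness and admissibility refer to the commitments in the labels.

A *cut of a play* is any cut that can be reached from the initial cut by firing some of the events of the play, in any possible order. Player 0 loses as soon as the play has a cut that is not admissible. Until then, the events of a round have disjoint inputs by (b), so they can fire together.

### 5.3 States in the Safety Game

The *state* of a finite play with current cut $Z$ is the pair $(M,K)$ with

$$M=\ell[Z],\qquad K=\{\,(\ell[C\cap Z],\ \ell[C]) \mid C\text{ is a cut of the play}\,\}.$$

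Since $\ell$ is injective on $Z$, an event $(t,X)$ with $X\subseteq Z$ is identified by its *action* $(t,\ell[X])$. We write a step as a set of actions, and an answer as one list of decision tuples for each action.

**Lemma 2 (States).** *The state of a play determines whether the play is lost and which steps and answers are possible. The state, the step, and the answer determine the next state.*

*Proof.* The multisets $\ell[C]$ determine whether the play is lost, and $M$ determines the possible steps and answers. Fix a step $S$ and an answer. For $U\subseteq S$, let $\mathit{in}(U)$ and $\mathit{out}(U)$ be the sets of labels of the inputs and outputs of $U$. Then $M'=(M\setminus\mathit{in}(S))\cup\mathit{out}(S)$.

No event of the extended play consumes an output of $S$. By (U2), events of $S$ can therefore always be fired last. So the cuts of the extended play arise from a cut $C$ of the old play by firing some $U\subseteq S$ whose inputs lie in $C$. As these inputs lie in $Z$, this condition reads $\mathit{in}(U)\subseteq\ell[C\cap Z]$. Hence

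$$K'=\bigl\{\,\bigl((L\setminus \mathit{in}(S))\cup \mathit{out}(U),\ \ \mu-\mathit{in}(U)+\mathit{out}(U)\bigr)\ \bigm|\ (L,\mu)\in K,\ U\subseteq S,\ \mathit{in}(U)\subseteq L\,\bigr\}.\qquad ∎$$

Thus $\mathbb G$ is a safety game on a finite graph. Player 1 owns the states. Player 0 owns the pairs of a state and a step, as well as a start position, from which an opening leads to a state $(M,\{(M,M)\})$.

**Example 3.** Consider the game of Section 2 and abbreviate decision tuples by their places. After the lamp has turned red and off again, $K$ contains $(\{\mathit{out}\},\{\mathit{red},\mathit{out}\})$. When the environment enters, this pair yields $(\{\mathit{in},\mathit{wait}\},\{\mathit{red},\mathit{in},\mathit{wait}\})$. If the robot now goes left, the bad marking appears in $K$.

### 5.4 Memory of the Tokens

Let $f$ be a memoryless winning strategy of Player 0, and let $W$ be the set of states of the finite plays that conform to $f$. Define $R:W\to W$ by letting $R(q)$ be the state reached from $q$ when Player 1 chooses the round and $f$ answers. Every sequence $q,R(q),R^2(q),\dots$ enters a cycle of length at most $|W|$ within $|W|$ steps. Therefore, with $R^\omega:=R^{|W|!}$,

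$$R^h=R^\omega\quad\text{for every positive multiple $h$ of $|W|!$.}\tag{1}$$

We give every token $x$ of the unfolding a *memory* $(q_x,d_x)\in W\times\mathcal D$, by induction on the causal order. An initial token stores the state after the opening of $f$ and its own label. For an event $(t,X)$, let $a=(t,\{d_x\mid x\in X\})$ and select a state $q$ and a step $S$ as follows.

- **System event.** Take the least memory $(q_x,d_x)$ with $x\in X$, in some fixed order, such that $a$ belongs to the round at $q_x$. Let $q=q_x$ and let $S$ be this round.
- **Environment event.** Take the environment token $x\in X$. Let $q=R^\omega(q_x)$ and $S=\{a\}$, provided that this is a step at $q$.

The answer of $f$ to $S$ at $q$ leads to a state $q'$ and assigns a list $d_1,d_2,\dots$ to $a$. The $j$-th output of the event receives the memory $(q',d_j)$. If no selection is possible, the outputs receive fixed default memories with the correct places.

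Let $\gamma_f(x)$ be the commitment in $d_x$, and let $\sigma_f=\sigma_{\gamma_f}$.

The memories of the outputs depend only on $t$ and on the multiset of memories of the inputs. Hence $\sigma_f$ has the following finite representation $\mathcal N_f$. Its places are the elements of $W\times\mathcal D$, and its initial marking consists of the memories of the initial tokens. It has one transition for each $t\in\mathcal T$ and each multiset $Y$ of memories whose places form $\mathit{pre}(t)$ and whose commitments all contain $t$. This transition consumes $Y$ and produces the memories defined above.

### 5.5 Decidability Result

**Lemma 4 (From safety game to Petri game strategies).** *If $f$ is a memoryless winning strategy of Player 0 in $\mathbb G$, then $\sigma_f$ is a winning strategy in $\mathcal G$.*

*Proof.* Let $h$ be a positive multiple of $|W|!$. An *$h$-play* is a finite play that conforms to $f$ and consists of *blocks*. The first block is the opening followed by $h$ rounds. Every further block is one environment step followed by $h$ rounds. We say that the opening produces the initial tokens. A token has *depth* $0$ if it is produced by the first move of a block, and depth $j$ if it is produced by the $j$-th round of a block. Since $f$ is winning, all cuts of an $h$-play are admissible.

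We show that for every firing sequence $e_1\dots e_s$ of $\sigma_f$ with $s\le h$, there is an $h$-play $\pi$ with the following properties.

- **(i)** The events $e_1,\dots,e_s$ occur in $\pi$, and all other events of $\pi$ are system events.
- **(ii)** If $x$ is an initial token or an output of $e_1,\dots,e_s$, then $x$ has depth at most $s$ and label $d_x$ in $\pi$, and $q_x$ is the state of $\pi$ right after the move that produces $x$.

This suffices. Since $h$ can be arbitrarily large, every cut of $\sigma_f$ is then a cut of some $h$-play, with the same commitments. So it is admissible, and Lemma 1 applies.

For $s=0$, take the $h$-play with one block. Now let $s<h$, let $\pi$ satisfy (i) and (ii), and let $C$ be the cut reached by $e_1\dots e_s$. Let $e=(t,X)$ be the next event and let $a=(t,\{d_x\mid x\in X\})$. By (ii), $e$ is also allowed by the labels of $\pi$. We first observe:

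$$\text{No event of $\pi$ other than $e$ consumes a token of $X$.}\tag{2}$$

To see this, fire the remaining events of $\pi$ from $C$, one at a time and in their order in $\pi$. This is possible by (U2). Suppose that one of them consumes a token of $X$, and let $e'$ be the first. Just before $e'$ fires, we are at a cut of $\pi$ in which both $e$ and $e'$ are ready. They have a common input, which is a system token because $e'$ is a system event by (i). So $e'=e$ by (b). Since no token is consumed twice, (2) follows.

*Case 1: $e$ is a system event.* Let $y$ be a token of $X$ that $\pi$ produces last. By (2), all of $X$ is in the current cut right after $y$ is produced. So $a$ belongs to the round at $q_y$, and the memory rule does select some $x\in X$ such that $a$ belongs to the round at $q_x$.

The depth of $x$ is at most $s<h$. The move of $\pi$ after the production of $x$ is therefore a round, and by (ii) it is played at $q_x$. It contains $a$, so it consumes the current token with label $d_x$, which is $x$. By (2), this round fires $e$. Thus the memory rule uses the state, the step, and the answer with which $\pi$ fires $e$. The outputs of $e$ have depth at most $s+1$, so $\pi$ also satisfies (i) and (ii) for $e_1\dots e_se$.

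*Case 2: $e$ is an environment event.* By (i), $e$ does not occur in $\pi$. By (2), $e$ is therefore ready in the current cut at the end of $\pi$. The environment token $x\in X$ is the only one in this cut, so it was produced by the first move of the last block. By (ii) and (1), $\pi$ ends in the state $R^h(q_x)=R^\omega(q_x)$.

Extend $\pi$ by a block that starts with the step $\{a\}$. Again, the memory rule uses the state, the step, and the answer with which the play fires $e$. The outputs of $e$ have depth $0$, so the extended play satisfies (i) and (ii) for $e_1\dots e_se$. ∎

**Lemma 5 (From Petri game to safety game strategies).** *If there is a winning strategy in $\mathcal G$, then Player 0 wins $\mathbb G$.*

*Proof.* By Lemma 1, there is a $\gamma$ such that all cuts of $\sigma_\gamma$ are admissible. Player 0 labels each new token $x$ with $(i,\lambda(x),\gamma(x))$, where $i$ is a free identifier. One exists because cuts have at most $n$ tokens. All events of a resulting play are allowed by $\gamma$. So every cut of the play is a cut of $\sigma_\gamma$ and is admissible. ∎

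**Theorem 6 (Game solving [5]).** *Let $\mathcal G$ be a Petri game with bad markings, one environment player, and a bounded number of system players. Whether $\mathcal G$ has a winning strategy can be decided in 2-EXPTIME. If it has one, a finite representation of a winning strategy can be computed in double exponential time.*

*Proof.* By Lemmas 4 and 5, it suffices to solve the finite safety game $\mathbb G$. We have $|\mathcal D|\le n|\mathcal P|2^{|\mathcal T|}$. The number of multisets of at most $n$ decision tuples is at most $B=(|\mathcal D|+1)^n$, which is exponential in the size of $\mathcal G$. There are at most $B\cdot 2^{B^2}$ states, at most $1+|\mathcal T|2^n$ steps per state, and at most $B$ answers per step. Successors are computed as in Lemma 2, and admissibility is tested by enumerating the ready events. So $\mathbb G$ can be built and solved in double exponential time.

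If Player 0 wins, we obtain $f$, $W$, and $R$ within the same bound. Repeated squaring gives $R^\omega$ in time polynomial in $|W|$. The net $\mathcal N_f$ has $|W||\mathcal D|$ places and at most $|\mathcal T|(|W||\mathcal D|+1)^n$ transitions, each obtained by looking up $f$ and $R^\omega$. It is thus computed in double exponential time, and it represents a winning strategy by Lemma 4. ∎

**Remark 7.** After an environment step, $f$ may use that step to steer players who cannot know about it, such as the lamp in Section 2. These decisions are never copied into $\sigma_f$. There, the lamp keeps following $q,R(q),R^2(q),\dots$ from the state $q$ after the opening, and any finite part of this behavior fits into the first block for large $h$. This is why infinite behavior without the environment needs no case of its own.

**Remark 8.** Theorem 6 is the statement proved in Appendix C of [5]. Section 5.6 of [5] states the construction time as exponential instead. Appendix A below, which is independent of the proof above, shows that the double exponential bound is the correct one.

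## 6 Conclusion

We have reduced Petri games with one environment player, boundedly many system players, and bad markings to safety games. The proof has two ingredients. The set of all cuts of a play has a finite summary, and an idempotent power lets the environment wait arbitrarily long without changing the state at which it moves. Together, they give the decision procedure and an explicit finite strategy, in which each token stores one state of the safety game and its own decision tuple.

## References

1. B. Adsul and N. Jain. Distributed games with a central decision maker. In *FSTTCS*, LIPIcs 360, article 5, 2025.
2. Z. Ang and U. Mathur. Predictive monitoring against pattern regular languages. In *POPL*, 2024. arXiv:2310.14611.
3. V. Diekert and G. Rozenberg, editors. *The Book of Traces*. World Scientific, 1995.
4. J. Engelfriet. Branching processes of Petri nets. *Acta Informatica*, 28(6), 1991.
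5. B. Finkbeiner, M. Gieseking, J. Hecking-Harbusch, and E.-R. Olderog. Global winning conditions in synthesis of distributed systems with causal memory. In *CSL*, LIPIcs 216, 2022. Section numbers refer to the full version, arXiv:2107.09280.
6. B. Finkbeiner and P. Gölz. Synthesis in distributed environments. In *FSTTCS*, LIPIcs 93, 2017.
7. B. Finkbeiner and E.-R. Olderog. Petri games: Synthesis of distributed systems with causal memory. *Information and Computation*, 253, 2017.
8. H. Gimbert. Distributed asynchronous games with causal memory are undecidable. *Logical Methods in Computer Science*, 18(3), 2022.
9. E. Grädel, W. Thomas, and T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.
10. P. Hannibal. (Un)decidability bounds of the synthesis problem for Petri games. In *GandALF*, 2023. arXiv:2310.01000.
11. J. Meseguer, U. Montanari, and V. Sassone. Process versus unfolding semantics for place/transition Petri nets. *Theoretical Computer Science*, 153(1–2), 1996.

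## A Necessity of Double Exponential Size

**Proposition 9.** *For every $m\ge1$, there is a Petri game of size polynomial in $m$, with $k=2$, one environment player, and at most 16 bad markings, such that winning strategies exist and every finite representation of one has at least $2^{2^m/(m+3)}$ places.*

*Proof.* Two workers $c\in\{0,1\}$ take turns in spelling out numbers with $2^m$ bits. The bad markings force each number to be the successor of the previous one.

*The game.* A worker has a control token and, unless it is idle, a counter of $m$ tokens. Bit $j$ of the counter of worker $c$ has value $v$ if its token lies on $p_{j,v\oplus c}$. The workers share these places, so their counters are equal iff all $2m$ places $p_{j,v}$ are marked. The environment places are $\mathit{call}_c$, $\mathit{run}_c$, and $\mathit{halt}$. The initial marking is $\mathit{call}_0+\mathit{idle}_0+\mathit{idle}_1$. For $b,c,u\in\{0,1\}$, the transitions are:

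- $\mathit{run}_c\to\mathit{halt}$ and $\mathit{run}_c\to\mathit{call}_{1-c}$;
- the *start* $\mathit{call}_c+\mathit{idle}_c\to\mathit{run}_c+\mathit{pick}_c(1)$, which also creates a counter with value $0$;
- $\mathit{pick}_c(u)\to\mathit{show}_c(b,u)$;
- $\mathit{show}_c(b,u)\to\mathit{pick}_c(b\wedge u)$, which also increments the counter, with one transition for each position of the lowest zero bit;
- $\mathit{show}_c(b,u)\to\mathit{idle}_c$, which also consumes a counter with value $2^m-1$.

The places $p_{j,0}$ and $p_{j,1}$ together hold one token per active worker, so the net is 2-bounded. The bad markings are the reachable markings of the form

$$\mathit{run}_c+\mathit{show}_c(b,u)+\mathit{show}_{1-c}(b',u')+\sum_{j,v}p_{j,v}\qquad\text{with } b\neq b'\oplus u'.$$

A *job* consists of the events of a worker after a start, until it is idle again. It picks the bits $b$ of a number $z$ modulo $2^{2^m}$, lowest bit first. The value $u$ is the carry, so the bits of $z+1$ are the values $b\oplus u$.

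*A winning strategy.* Counter tokens allow only the transitions of their own worker. The $r$-th job, whose number is known from the causal past, picks $z=r \bmod 2^{2^m}$. Nothing else is refused. An active worker always has exactly one ready event, and jobs that are active together are consecutive. So all cuts are admissible.

*The lower bound.* Let $\sigma$ be any winning strategy. If both workers are idle and the environment is on $\mathit{call}_c$, deadlock avoidance forces the start. The environment may then halt, after which deadlock avoidance forces the job to be completed. The events of the job do not depend on the halting event, so they can also fire without it. Hence $\sigma$ has a firing sequence in which jobs $1,2,3,\dots$ run one after another. Let $z_r$ be the number picked by job $r$.

In this sequence, the call, the start, and the events of job $r+1$ do not depend on any event of job $r$. By (U2), for every $i<2^m$, there is a cut of $\sigma$ in which both jobs show bit $i$ and the environment has not moved since starting job $r+1$. This cut is not bad, so $z_{r+1}=z_r+1$ modulo $2^{2^m}$.

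Now consider a finite representation of $\sigma$, and let $M_r$ be its marking right after the $r$-th start. If $M_r=M_{r'}$, then the transitions of job $r$ can also fire after the $r'$-th start. Every event of a job consumes the control token, so determinism gives $z_r=z_{r'}$. There are thus at least $2^{2^m}$ different markings $M_r$. Each has $m+3$ tokens, which requires at least $2^{2^m/(m+3)}$ places. ∎
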